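# Existence of the chiral spin nematic in a three-dimensional spin-1/2 magnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chiral spin nematic is a magnet without ordered moments whose spin-spin correlator has a rank-two part that is odd in time. It was proposed on symmetry grounds. We prove that it is the low-temperature state of an explicit short-range spin-1/2 Hamiltonian that is invariant under spin rotations, time reversal and a mirror reflection. Every pure phase has odd-time tensor order, with an explicit lower bound. The periodic Gibbs state has no magnetic Bragg peak, and its pure components are exactly uniaxial. We also prove that the pure components of the periodic Gibbs state of an unfrustrated Heisenberg magnet have no scalar or tensor odd-time order.

---

Order that appears in the odd-in-time part of a two-point function was first considered by Berezinskii, for pairing [1]. Balatsky and Abrahams [2] carried the idea over to magnets. They identified the scalar odd-time correlator with the chiral spin liquid [3]. They also found that symmetry admits a tensor counterpart, the *chiral spin nematic* (CSN), which is a time-reversal-odd relative of the Andreev–Grishchuk nematic [4]. They gave no Hamiltonian for it, but suggested adding a quadrupolar interaction to a chiral spin liquid. The review [5] presents the CSN as a prediction, and we know of no model in which it has been established.

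Related states are better understood. Three-spin order without moments was discussed in Ref. [6], and a rotation-invariant version has been found numerically in a spin-1 chain [7]. Time-reversal-even quadrupolar long-range order has been proved for spin-1 models [8,9]. The absence of moments and the form of the pure phases in those models were argued from random-loop heuristics and tested by simulation [10].

In this paper we prove that the CSN exists. Long-range order in a tensor channel is not enough for this, since an ordinary magnet can have it too. We must also exclude moments at every wave vector and find the residual spin symmetry. Two lemmas do the work. One carries the infrared bound over to each pure phase. The other shows that, in a model without a sign problem, certain macroscopic observables are nonnegative. Applied in all spin frames at once, it fixes the symmetry of the state.

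We first fix the terms. An *equilibrium state* at inverse temperature $\beta<\infty$ is a translation-invariant KMS state. Equivalently, it minimizes the free energy density. A *pure phase* is an ergodic equilibrium state. A *periodic Gibbs state* $\omega$ is a weak limit of Gibbs states on growing tori. It has a unique decomposition $\omega=\int\nu\,d\mu(\nu)$ into pure phases [11].

In a state $\nu$, let $\Lambda_{ij}(r,r'|t)$ be the time-ordered correlator of $S^i_r(t)$ and $S^j_{r'}$. For $t>0$ its odd part is

$$
\Lambda^{o}_{ij}(r,r'|t)=\tfrac12\,\nu\big(S^i_r(t)S^j_{r'}-S^j_{r'}(t)S^i_r\big).\tag{1}
$$

The uniaxial CSN of Ref. [2] has $\nu(\mathbf S_r)=0$ and

$$
\Lambda^{o}_{ij}=A(r,r'|t)\,\delta_{ij}+Q(r,r'|t)\,\big(n_in_j-\tfrac13\delta_{ij}\big),\qquad Q\not\equiv0. \tag{2}
$$

Here $\mathbf n$ is a director, and $A,Q$ are odd under $r\leftrightarrow r'$. We keep the scalar term because symmetry cannot forbid it, as shown at the end.

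We now define the model. At each site $x$ of $\mathbb Z^3$ place a rectangular plaquette of four spins 1/2, numbered cyclically. Put $\mathbf D=\mathbf S_1-\mathbf S_3$, $\mathbf D'=\mathbf S_2-\mathbf S_4$ and $\mathbf L=\sum_a\mathbf S_a$. The chirality and the quadrupole of a plaquette are

$$
\sigma=\sum_{a=1}^4\mathbf S_a\cdot(\mathbf S_{a+1}\times\mathbf S_{a+2})=\tfrac12(\mathbf D\times\mathbf D')\cdot\mathbf L, \tag{3}
$$

$$
q^{ij}=\sum_{a=1,2}\Big(\tfrac23\delta_{ij}\,\mathbf S_a\cdot\mathbf S_{a+2}-S^i_aS^j_{a+2}-S^j_aS^i_{a+2}\Big). \tag{4}
$$

With $q_x\cdot q_y=\sum_{ij}q^{ij}_xq^{ij}_y$, the Hamiltonian is

$$
H=-\sum_{\langle xy\rangle}\Big[(J+J_1\sigma_x\sigma_y)\,q_x\cdot q_y+J_2\,\sigma_x\sigma_y\Big]+\sum_xh_x, \tag{5}
$$

$$
h=K(\mathbf S_1\cdot\mathbf S_3+\mathbf S_2\cdot\mathbf S_4)+(1-\sigma^2)(\Delta-\Gamma\,\mathbf D\cdot\mathbf D').
$$

It is invariant under spin rotations, under time reversal $T$, and under the mirror $P$ that exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$. Both $T$ and $P$ reverse $\sigma$. The tensor $\sigma q^{ij}$ is $T$-odd and hence a three-spin operator, so no term involves more than six spins. We assume

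$$
J,J_2,\Gamma>0,\quad 0\le J_1\le J/4,\quad K\ge16W,\quad\Delta\ge2K,\qquad W\equiv50J+6J_2+2\Gamma. \tag{6}
$$

**Theorem 1.** *Under the conditions (6) there is a $\beta_0$ such that the following hold for $\beta_0\le\beta<\infty$.*

*(a) Every pure phase breaks $T$, $P$ and spin rotation symmetry. For spins 1 and 2 of a plaquette, the extreme eigenvalues of the symmetric part of $\partial_t\Lambda^o_{ij}(1,2|0^+)$ differ by at least $K/32$.*

*(b) A periodic Gibbs state $\omega$ has no magnetic Bragg peak. For all $k,a,i$, as the cube $V$ grows,*

$$
|V|^{-2}\sum_{x,y\in V}e^{ik\cdot(x-y)}\,\omega(S^i_{x,a}S^i_{y,a})\to0 . \tag{7}
$$

*(c) For $\mu$-almost every pure component $\nu$ of $\omega$ there is a director $\mathbf n$ such that the spin rotations preserving $\nu$ are exactly those preserving $\pm\mathbf n$. Consequently $\nu(\mathbf S_r)=0$, Eq. (2) holds for all $r,r',t$, and $|\partial_tQ(1,2|0^+)|\ge K/32$.*

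**Theorem 2.** *Let $H=\sum J_{rr'}\mathbf S_r\cdot\mathbf S_{r'}$ be periodic and of finite range, with a connected coupling graph, in any dimension and for any spins. Suppose the sites split periodically into two classes, with $J_{rr'}\le0$ within a class and $J_{rr'}\ge0$ between classes. Take any unit cell compatible with this structure and any $\beta<\infty$. Then in almost every pure component of a periodic Gibbs state, $\Lambda^o_{ij}+\Lambda^o_{ji}=0$ for all $r,r',t$.*

The proofs use a special basis of the plaquette. On the diagonal $(1,3)$ take the singlet $|s\rangle$ and the Cartesian triplets $|t_i\rangle=D^i|s\rangle$, so that $D^i=|t_i\rangle\langle s|+|s\rangle\langle t_i|$. Do the same on $(2,4)$. Each diagonal contributes to $q^{ij}$ the traceless part of $\frac12(|t_i\rangle\langle t_j|+|t_j\rangle\langle t_i|)$. Equation (3) becomes

$$
\sigma=i\sum_k\big(|t_ks\rangle\langle st_k|-|st_k\rangle\langle t_ks|\big). \tag{8}
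$$

Our basis consists of the six states $|\pm,i\rangle=(|t_is\rangle\mp i|st_i\rangle)/\sqrt2$, which have $\sigma=\pm1$, and the ten states $|ss\rangle$, $|t_it_j\rangle$, which have $\sigma=0$. We call the value of $\sigma_x$ the *label* of $x$ and the indices $i,j$ *colors*. Three facts can now be read off.

- Each $\sigma_x$ commutes with $H$. By the KMS condition, equilibrium states are invariant under the local unitaries $e^{if(\sigma_x)}$. Operators that change a label therefore have zero expectation.
- The matrices $\sigma$, $q^{ij}$ and $h$ are real. For $i\ne j$, $q^{ij}$ has nonnegative entries and changes one color $i\leftrightarrow j$, while $q^{ii}$ is diagonal. Also $(1-\sigma^2)\mathbf D\cdot\mathbf D'=\sum_i|ss\rangle\langle t_it_i|+\text{h.c.}$
- Hence all off-diagonal elements of $H$ are nonpositive. We say that $H$ is *sign-free*. By rotation invariance this holds in every spin frame.

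We take the steps of the proof in turn.

1). *The odd-time order parameter.* Let $H_x$ be the sum of the terms of $H$ that involve plaquette $x$. Since $\mathbf S_1$ and $\mathbf S_2$ commute, Eq. (1) gives

$$
\Sigma_{ij}\equiv\partial_t\Lambda^o_{ij}(1,2|0^+)=\tfrac i2\,\nu\big(S_2^jH_xS_1^i-S_1^iH_xS_2^j\big). \tag{9}
$$

Write $H_x=h^0+H'$, where $h^0=K(n_t-\frac32)+\Delta(1-\sigma^2)$ and $n_t$ counts the triplets on the plaquette. For one triplet at $x$ and one at $y$, $q_x\cdot q_y$ has the eigenvalues $\frac53,-\frac56,\frac16$. Thus $\|q_x\cdot q_y\|\le\frac{20}3$ and $\|H'\|\le W$.

For the contribution of $h^0$, insert $\mathbf S_1=\frac12(\mathbf S_1+\mathbf S_3+\mathbf D)$ and the analogous expression for $\mathbf S_2$. The terms containing neither $\mathbf D$ nor $\mathbf D'$ cancel, because the total spins of the diagonals commute with $h^0$. The terms containing only one of them change the label.

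In the remaining term $\mathbf D$ and $\mathbf D'$ each change $n_t$ by one, so the part of $h^0$ proportional to $\Delta$ cancels. For the part proportional to $K$ we use

$$
D^i(n_t-1)D'^j=|st_j\rangle\langle t_is|-|t_is\rangle\langle st_j| .
$$

Comparing with Eq. (8), we obtain

$$
\tfrac12(\Sigma_{ij}+\Sigma_{ji})=\tfrac K4\Big[\nu(\sigma q^{ij})+\tfrac13\delta_{ij}\,\nu(\sigma)\Big]+R_{ij},\qquad\|R\|\le W/4 . \tag{10}
$$

2). *Infrared bound in each phase.* Let $X=\sigma$ and $c=J_2$, or let $X=\sum\xi_{ij}q^{ij}$ and $c=J$, where $\xi$ is a real symmetric traceless tensor with $\sum\xi_{ij}^2=1$. Put

$$
\gamma_k=\tfrac13\sum_{i}\cos k_i,\qquad v(k)=\frac1{6c(1-\gamma_k)} .
$$

For an equilibrium state $\nu$, let $dG$ be the positive measure whose Fourier coefficients are $\nu(X_0X_x)$. Let $C(k)=\sum_xe^{ik\cdot x}\nu([X_0,[H,X_x]])$. All densities refer to $d^3k/(2\pi)^3$.

**Lemma 1.** *In every equilibrium state $C\ge0$, and away from $k=0$ the measure $dG$ has a density satisfying*

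$$
G(k)\le\tfrac12\sqrt{v(k)C(k)}+v(k)/\beta . \tag{11}
$$

For the Gibbs state on a torus this is the bound of Dyson, Lieb and Simon [12]. A bound on a mixture need not hold for its components, so a further argument is needed. For classical spins, reflection positivity of stationary Gibbs states is treated in Ref. [13].

*Proof.* Work on an even torus of $N$ sites, with $\hat X_k=N^{-1/2}\sum_x e^{-ik\cdot x}X_x$. We use two known inequalities [12,14].

The first is Gaussian domination. It applies when $H$ is a sum of identical real on-site terms and nearest-neighbor terms $-c_\alpha X^\alpha_xX^\alpha_y$, with $c_\alpha\ge0$ and $X^\alpha$ real symmetric. Equation (5) has this form. For real $\phi$ of zero mean it states

$$
\operatorname{Tr}e^{-\beta H+\sum_x\phi_xX_x}\le\operatorname{Tr}e^{-\beta H}\,\exp\Big[\frac1{2\beta}\sum_{k\ne0}v(k)|\hat\phi_k|^2\Big]. \tag{12}
$$

The second is the Falk–Bruch inequality, valid for any Hamiltonian:

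$$
\langle\hat X_k^\dagger\hat X_k\rangle\le\tfrac12\sqrt{\beta d_kC_k}+d_k\le\tfrac a4C_k+\Big(1+\frac\beta{4a}\Big)d_k\qquad(a>0). \tag{13}
$$

Here $C_k=\langle[\hat X_k^\dagger,[H,\hat X_k]]\rangle$, and $d_k$ is the Duhamel function, that is, the average of $\langle\hat X_k^\dagger(\tau)\hat X_k\rangle$ over imaginary times $0\le\tau\le\beta$.

Choose a spin frame in which $X$ is diagonal. Fix $a>0$ and a smooth even function $f\ge0$ that vanishes near $k=0$. Define

$$
F=\sum_kf(k)\Big(\hat X_k^\dagger\hat X_k-\tfrac a4[\hat X_k^\dagger,[H,\hat X_k]]\Big),\qquad H_\lambda=H-\lambda F .
$$

The first part of $F$ is a diagonal, absolutely summable pair interaction. The second has nearest-neighbor range, and its matrix elements are bounded real multiples of those of $H$. Therefore $\|F\|=O(N)$, and $H_\lambda$ is sign-free for small $\lambda>0$, uniformly in $N$.

The Feynman–Kac formula now gives a probability measure on periodic paths of basis states. Let $\bar X_x$ be the time average of $X_x$ along a path and $\bar X_k$ its Fourier transform. The Duhamel function of $H_\lambda$ is $d_k=\mathbb E|\bar X_k|^2$. Replacing $H$ by $H_\lambda$ changes each trace in Eq. (12) by at most a factor $e^{\beta\lambda\|F\|}$. Hence

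$$
\mathbb E\,e^{\sum_x\phi_x\bar X_x}\le\exp\Big[2\beta\lambda\|F\|+\frac1{2\beta}\sum_{k\neq0}v|\hat\phi_k|^2\Big].
$$

Average this over a real Gaussian field $\phi$ with covariance $2\theta\rho(k)$, where $\rho=(1+\beta/4a)f$ and $\theta$ is small. The left side becomes $\mathbb E\exp(\theta\sum_k\rho|\bar X_k|^2)$. Jensen's inequality gives

$$
\theta\sum_k\rho\,d_k\le2\beta\lambda\|F\|-\tfrac12\sum_k\ln\big(1-2\theta\rho v/\beta\big).
$$

Take $\theta=\sqrt\lambda$ and apply Eq. (13) to $H_\lambda$. Its double commutator differs from that of $H$ by $O(\lambda)$, so

$$
\langle F\rangle_\lambda\le\sum_kf\,v\Big(\frac1\beta+\frac1{4a}\Big)+O(N\sqrt\lambda). \tag{14}
$$

Let $p(\lambda)=\lim N^{-1}\ln\operatorname{Tr}e^{-\beta H_\lambda}$. Integrating Eq. (14) bounds $p(\lambda)-p(0)$ from above. The variational principle [11] bounds it from below by $\beta\lambda$ times the density of $F$ in any equilibrium state of $H$. Dividing by $\beta\lambda$ and letting $\lambda\to0$ gives

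$$
\int f\,dG\le\int f\Big(\frac{aC}4+\frac v{4a}+\frac v\beta\Big)\frac{d^3k}{(2\pi)^3}.
$$

Since $f$ is arbitrary, $dG$ has a density away from $k=0$, bounded by the expression in parentheses for all rational $a>0$. Large $a$ forces $C\ge0$, and minimizing over $a$ gives Eq. (11). ∎

3). *Order in every pure phase.* Let $\nu$ be a pure phase. The error terms below refer to $\beta\to\infty$ at fixed couplings and are uniform in $\nu$. The entropy per plaquette lies between $0$ and $\ln16$. The energy density of $\nu$ therefore exceeds the ground-state value by at most $(\ln16)/\beta$.

Consider a sector with all labels fixed. The operator $h^0$ equals $-K/2$ on label $+$ and is at least $\Delta-3K/2$ on label $0$. Changing one label from $0$ to $+$ thus lowers the least energy of the sector by at least $\Delta-K-2W>0$. If $E_0$ is the ground-state energy, then

$$
H\ge E_0+(\Delta-K-2W)\sum_x(1-\sigma_x^2).
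$$

It follows that $\nu(\sigma^2)=1-O(1/\beta)$.

Apply Lemma 1 to $X=\sigma$, for which $C=0$. By ergodicity the atom of $dG$ at $k=0$ is $\nu(\sigma)^2$. Since $v$ is integrable in three dimensions,

$$
\delta\equiv1-|\nu(\sigma)|=O(1/\beta). \tag{15}
$$

Thus $T$ and $P$ are broken. Each label equals $\operatorname{sgn}\nu(\sigma)$ with probability at least $1-\delta$.

For the quadrupole we follow the sum-rule method of Kennedy, Lieb and Shastry [15], used for spin 1 in Ref. [9]. Average $\nu$ over permutations of the three lattice axes. This gives an equilibrium state with the same one-site expectations and the same atom at $k=0$. In that state put $b=\langle q_x\cdot q_y\rangle$ and $l=\langle\mathbf L_x\cdot\mathbf L_y\rangle$ for neighbors $x,y$, and let $g=J+J_1$.

The energy density is $-3(gb+J_2)-K/2+O(\delta)$. The product of the states $|+,3\rangle$ has this energy with $b=2/3$. Hence

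$$
b\ge\tfrac23-O(1/\beta). \tag{16}
$$

Let $X^\alpha$, $\alpha=1,\dots,5$, be the components of $q$ in an orthonormal basis of tensors $\xi$. On a label $\pm$ they are real symmetric traceless $3\times3$ matrices. They obey $\sum_\alpha X^\alpha X^\alpha=\frac53$ and $\sum_\alpha X^\alpha X^\beta X^\alpha=\frac16X^\beta$. These relations give

$$
\sum_\alpha[X^\alpha,[X^\alpha,X^\beta]]=3X^\beta,\qquad\sum_{\alpha\beta}[X^\alpha_x,X^\beta_x][X^\alpha_y,X^\beta_y]=-\tfrac52\,\mathbf L_x\cdot\mathbf L_y .
$$

In the second identity, rotation invariance fixes the form and $\sum_{\alpha\beta}[X^\alpha,X^\beta]^2=-5$ fixes the constant. Therefore

$$
\sum_\alpha C^\alpha(k)=3g\,(6b-5\gamma_k\,l)+O(\delta).
$$

Positivity at $\gamma_k=-1$ gives $-5l\le6b+O(\delta)$. For $\gamma_k\ge0$ the sum is then at most $18gb(1+\gamma_k)+O(\delta)$.

Now use $b=\sum_\alpha\int\gamma_k\,dG^\alpha$, in which the atom at $k=0$ contributes $|\nu(q)|^2=\sum_{ij}\nu(q^{ij})^2$. Equation (11) and the Schwarz inequality in $\alpha$ yield

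$$
|\nu(q)|^2\ge b-\frac I2\sqrt{\frac{15gb}J}-o(1),\qquad I=\int\max(\gamma_k,0)\sqrt{\frac{1+\gamma_k}{1-\gamma_k}}\,\frac{d^3k}{(2\pi)^3}. \tag{17}
$$

The tabulated value is $I=0.3499$ [14]. Since $g\le5J/4$, the right side is at least $b-0.758\sqrt b-o(1)$. This function increases with $b$ in the range (16), so $|\nu(q)|^2\ge0.047$ for large $\beta$.

Let $m$ be the difference of the extreme eigenvalues of $\nu(q)$. A traceless symmetric $3\times3$ matrix has $m^2\ge\frac32|\nu(q)|^2$, so $m>0.26$. Replacing $\sigma$ by $\operatorname{sgn}\nu(\sigma)$ in $\nu(\sigma q)$ changes such a difference by at most $2\delta$. By Eq. (10), the extreme eigenvalues of the symmetric part of $\Sigma$ differ by at least

$$
\tfrac K4(m-2\delta)-\tfrac W2\ge\tfrac K{16}-\tfrac K{32}=\tfrac K{32}
$$

for large $\beta$. This proves Theorem 1(a).

4). *Positivity of macroscopic observables.* Consider any periodic finite-range Hamiltonian whose pair terms are sign-free in a product basis. In Eq. (5) we share $h_x$ among the bonds at $x$. After subtracting a constant,

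$$
H=-\sum_uJ_u\,u,\qquad J_u>0,
$$

where each $u$ is a matrix unit $|\eta'\rangle\langle\eta|$ on a pair of sites, and all diagonal units occur. Call these $u$ *links*, and call a product of links a *move*. The adjoint of a move is a move.

Let $\Omega$ be the cyclic vector representing a periodic Gibbs state $\omega$. Take a local operator $Y$ with translates $Y_x$, and a trigonometric polynomial $w(x)$. The averages

$$
Y_V=|V|^{-1}\sum_{x\in V}w(x)Y_x
$$

converge strongly to an operator $M_w(Y)$ as the cube $V$ grows. Indeed, the mean ergodic theorem gives convergence on $\Omega$, uniformly in the position of $V$, and commutators with local operators tend to zero.

These limits commute with each other and with all local operators. Any bounded function of them that annihilates $\Omega$ is therefore zero. The law of $\nu(Y)$ under $\mu$ is the spectral law of $M_1(Y)$ in $\Omega$ [11].

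**Lemma 2.** *If $Y$ is a move and $w\ge0$, then $M_w(Y)$ is self-adjoint and nonnegative. In particular $\nu(Y)\ge0$ for $\mu$-almost every $\nu$.*

The use of a positive measure to exclude an imaginary order parameter goes back to Vafa and Witten [16]; related constraints for fermions appear in Ref. [17]. Counting operator insertions, as we do below, is a standard device in quantum Monte Carlo [18].

*Proof.* On a torus, expand $\operatorname{Tr}e^{-\beta H}$ in time-ordered products of links. Every term is nonnegative, so the expansion defines a random collection of links placed at times in $[0,\beta]$. The density for finding $u_1,\dots,u_n$ at times $\tau_1<\dots<\tau_n$ is

$$
J_{u_1}\cdots J_{u_n}\,\langle u_n(\tau_n)\cdots u_1(\tau_1)\rangle,\qquad u(\tau)=e^{\tau H}ue^{-\tau H}. \tag{18}
$$

For finite-range interactions, $\|u(\tau)-u\|\le\text{const}\cdot\tau$ at small $\tau$, uniformly in the volume [11].

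To the move $Y=u_p\cdots u_1$ assign the nonnegative random variable

$$
\mathcal N(Y)=\prod_{j=1}^p\frac{\text{number of links }u_j\text{ at times in }((j-1)\epsilon,\,j\epsilon]}{\epsilon J_{u_j}} .
$$

Suppose the moves $Y^{(1)},\dots,Y^{(n)}$ have disjoint supports. Links from different moves then commute, and the time windows keep the order within each move. Equation (18) gives

$$
\mathbb E\prod_j\mathcal N(Y^{(j)})=\Big\langle\prod_jY^{(j)}\Big\rangle+O(\epsilon), \tag{19}
$$

uniformly in the volume and in the positions of the moves. If the supports overlap, the left side is still bounded at fixed $\epsilon$, since it is a finite sum of integrals of Eq. (18).

Let $\mathcal N_V$ and $\mathcal N'_V$ be the averages over $V$, with weight $w$, of $\mathcal N(Y_x)$ and $\mathcal N(Y_x^\dagger)$. Both are nonnegative. In a product of a fixed number of such averages, the fraction of overlapping terms is $O(1/|V|)$. For any real polynomial $\Phi$ we thus have

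$$
\big|\langle\Phi(Y_V,Y_V^\dagger)\rangle-\mathbb E\,\Phi(\mathcal N_V,\mathcal N'_V)\big|\le c_\Phi\,\epsilon+c_{\Phi,\epsilon}/|V| .
$$

Let the torus grow, then let $V$ grow, and finally let $\epsilon\to0$. With $M=M_w(Y)$, we find $\langle\Omega,\Phi(M,M^\dagger)\Omega\rangle\ge0$ whenever $\Phi\ge0$ on $[0,\infty)^2$.

The choice $\Phi(z,z')=(z-z')^2$ gives $-\|(M-M^\dagger)\Omega\|^2\ge0$, so $M=M^\dagger$. The choices $\Phi=z\,\varphi(z)^2$, with $\varphi$ any real polynomial, show that the spectral law of $M$ lies in $[0,\infty)$. ∎

5). *Absence of moments and residual symmetry.* We must identify the moves of the Hamiltonian (5). Regard the colors $1,2,3$ as the nonzero elements of $\mathbb Z_2\times\mathbb Z_2$. The *charge* of a matrix unit $|\eta'\rangle\langle\eta|$ is the sum of all colors in $\eta$ and $\eta'$. The rotation by $\pi$ about axis 3 reverses units of charge 1 or 2 and fixes the others.

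We claim that *every label-preserving matrix unit of charge zero is a sum of moves.* By summing over the states of additional sites, we may assume that its support is connected and contains at least two sites.

The links proportional to $\Gamma$ convert $|ss\rangle$ into $|t_1t_1\rangle$ and back. We may therefore assume that neither $\eta$ nor $\eta'$ contains $|ss\rangle$. They then carry equal numbers of colors on each site.

The links from $q_x\cdot q_y$ act on two colors at neighboring sites by $(i,j)\to(j,i)$ and $(i,i)\to(j,j)$. The first kind generates all permutations of the colors. The second changes the color populations by even numbers.

Zero charge means that the three population differences between $\eta$ and $\eta'$ have the same parity. They sum to zero, so they are all even. Hence links lead from $\eta$ to $\eta'$. Multiplying them by diagonal links that cover the support proves the claim.

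To prove Theorem 1(b), let $Y$ be a label-preserving unit on one site, of any charge. For $y\ne0$ the product $Y_0Y_y$ has charge zero. If $w\ge0$, Lemma 2 shows that its macroscopic average with weight $w(x)w(x+y)$ is nonnegative. Now average over $y$ in a growing cube. The uniform convergence noted above gives

$$
M_w(Y)^2\ge0. \tag{20}
$$

A normal operator with a nonnegative square is self-adjoint. Thus $M_w(Y-Y^\dagger)=0$ for $w\ge0$, and by linearity for all $w$.

The label-preserving part of $S^i_a$ is a purely imaginary Hermitian matrix in our basis. This is because $\mathbf D$ and $\mathbf D'$ change labels, while the spin of a triplet has matrix elements $-i\epsilon_{ijk}$. That part is therefore a combination of operators $i(Y-Y^\dagger)$. The label-changing part has no correlations between different sites, so its macroscopic average vanishes too. Hence $M_w(S^i_a)=0$, and the choice $w=e^{-ik\cdot x}$ gives Eq. (7).

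We turn to Theorem 1(c). Apply Lemma 2 in a countable dense set of spin frames and use continuity in the frame. For almost every $\nu$, all label-preserving units of charge zero then have nonnegative expectation in *every* frame.

In an ergodic state, expectations of products factorize when we average over the separations of the factors. It follows that, in every frame,

$$
\nu(q^{12})\,\nu(q^{23})\,\nu(q^{31})\ge0,\qquad\nu(Y)\,\nu(q^{ij})\ge0 . \tag{21}
$$

In the second inequality $i\ne j$, and $Y$ is any label-preserving unit with the same charge as $q^{ij}$.

Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of $\nu(q)$. Choose the frame so that the first and third eigenvectors are $(1,-1,0)/\sqrt2$ and $(1,1,1)/\sqrt3$. Then

$$
\nu(q^{23})=\nu(q^{31})=-\tfrac13(\lambda_2-\lambda_3),\qquad\nu(q^{12})=-\tfrac12(\lambda_1-\lambda_2)-\tfrac13(\lambda_2-\lambda_3).
$$

If $\lambda_2>\lambda_3$, all three are negative, contrary to Eq. (21). Therefore

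$$
\nu(q^{ij})=m\big(n_in_j-\tfrac13\delta_{ij}\big), \tag{22}
$$

with $m>0.26$ by step 3.

Next take any axis perpendicular to $\mathbf n$ as axis 3, and choose the other axes so that $n_1,n_2>0$. Let $Y$ be a label-preserving unit of charge 2, which is the charge of $q^{13}$. Tilt the frame slightly. Equations (21) and (22) give $n_3\,\nu(Y)\ge0$ in the tilted frame, and $n_3$ can be given either sign. By continuity, $\nu(Y)=0$ in the original frame. The same argument with $q^{23}$ applies to charge 1.

Thus $\nu$ is invariant under the rotation by $\pi$ about every axis perpendicular to $\mathbf n$. These rotations generate the group $D_\infty$ that preserves $\pm\mathbf n$. By Eq. (22), no other spin rotation preserves $\nu$.

The group $D_\infty$ has no invariant vector, and its invariant rank-two tensors are spanned by $\delta_{ij}$ and $n_in_j$. It also commutes with the dynamics. Hence $\nu(\mathbf S_r)=0$, and Eq. (2) holds at all times. Equation (1) shows that $A$ and $Q$ are odd under $r\leftrightarrow r'$. The bound on $\partial_tQ$ follows from part (a). This completes the proof of Theorem 1.

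6). *Unfrustrated magnets.* For Theorem 2, choose any axis $z$ and rotate the spins of one class by $\pi$ about it. In the $S^z$ basis the Hamiltonian is then real and sign-free [19]. Its off-diagonal links carry one unit of $S^z$ along a bond. The coupling graph is connected, so every matrix unit that conserves $S^z$ is a sum of moves.

By Lemma 2, almost every $\nu$ is real on these units. Therefore $\nu(Y)=\nu(Y^{\mathsf T})$ for every local $Y$ that conserves $S^z$, and for norm limits of such operators. Since $H$ and $S^z_r$ are real symmetric,

$$
\big(S^z_r(t)S^z_{r'}\big)^{\mathsf T}=S^z_{r'}S^z_r(-t).
$$

Thus $\Lambda_{zz}$ is even in $t$. This holds for a dense set of axes $z$, so the symmetric part of $\Lambda^o$ vanishes. ∎

We close with three comments.

First, the main term in Eq. (10) comes from the ordinary Heisenberg exchange $K$. Reference [2] argued that a symmetric pair kernel drops out of this time derivative. Only one argument of the kernel is summed in their Eq. (6), however, so no such cancellation occurs. The obstruction is instead the one in Theorem 2: the unfrustrated magnets considered there never enter a state in which the derivative has a symmetric part.

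Second, the scalar $A$ is present in our model, by Eqs. (10) and (15). No symmetry could remove it from a uniaxial CSN. A symmetry that maps the pair $\{r,r'\}$ to itself acts on the symmetric part of $\Lambda^o$ by a rotation and a sign. A nonzero uniaxial traceless tensor cannot be rotated into its negative. The sign must therefore be positive, and $\delta_{ij}$ is then allowed as well. Symmetry can forbid $A$ while allowing a tensor part only if that tensor has eigenvalues proportional to $(1,-1,0)$. Whether such a biaxial phase exists remains open.

Third, at $J_1=0$ our model follows the route suggested in Ref. [2], a quadrupolar coupling added to a chiral one. It is built for the proof: it has conserved local chiralities, and we have not shown that the phase survives perturbations that destroy them. The dimension cannot be lowered at positive temperature, since short-range models do not break spin rotation symmetry in one or two dimensions [20].

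**References**

[1] V. L. Berezinskii, JETP Lett. **20**, 287 (1974).

[2] A. V. Balatsky and E. Abrahams, Phys. Rev. Lett. **74**, 1004 (1995); arXiv:cond-mat/9409091.

[3] X. G. Wen, F. Wilczek and A. Zee, Phys. Rev. B **39**, 11413 (1989).

[4] A. F. Andreev and I. A. Grishchuk, Sov. Phys. JETP **60**, 267 (1984).

[5] J. Linder and A. V. Balatsky, Rev. Mod. Phys. **91**, 045005 (2019).

[6] L. P. Gor'kov and A. Sokol, JETP Lett. **52**, 504 (1990).

[7] P. Hosur, arXiv:1510.00975; S.-C. Chang and P. Hosur, arXiv:1909.06461.

[8] K. Tanaka, A. Tanaka and T. Idogaki, J. Phys. A **34**, 8767 (2001); B. Lees, arXiv:1406.1044.

[9] D. Ueltschi, J. Math. Phys. **54**, 083301 (2013); arXiv:1301.0811.

[10] D. Ueltschi, arXiv:1406.2366; N. Caci, P. Mühlbacher, D. Ueltschi and S. Wessel, arXiv:2209.01055.

[11] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics*, Vols. 1 and 2 (Springer), Secs. 4.3 and 6.2; R. B. Israel, *Convexity in the Theory of Lattice Gases* (Princeton, 1979).

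[12] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[13] *Universal rotational invariance of three-dimensional spin models*, arXiv:2612.26587.

[14] J. E. Björnberg and D. Ueltschi, arXiv:2204.12896. The integral $I$ is denoted there by $\tilde I^{(3)}$.

[15] T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988); Phys. Rev. Lett. **61**, 2582 (1988).

[16] C. Vafa and E. Witten, Phys. Rev. Lett. **53**, 535 (1984).

[17] X. Zhang and N. Bultinck, arXiv:2503.07747.

[18] A. W. Sandvik, J. Phys. A **25**, 3667 (1992).

[19] W. Marshall, Proc. R. Soc. London A **232**, 48 (1955); E. H. Lieb and D. C. Mattis, J. Math. Phys. **3**, 749 (1962).

[20] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966); J. Fröhlich and C.-E. Pfister, Commun. Math. Phys. **81**, 277 (1981).
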